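\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A short proof of the singularity of the generator subalgebra in $q$-Gaussian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HC}{\mathcal{H}}
\newcommand{\HR}{\mathcal{H}_{\mathbb{R}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\Gamma}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\maketitle

\begin{abstract}
For $-1<q<1$, we give a short proof of the theorem of Wen and of Bikram and Mukherjee that the generator subalgebra of a $q$-Gaussian algebra is mixing, and hence singular. A single commutator identity replaces the Wick expansions of the earlier proofs.
\end{abstract}

\section*{Introduction}

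The $q$-Gaussian algebras $\G_q(\HR)$ of Bo\.{z}ejko and Speicher \cite{BS91,BS94} are finite von Neumann algebras generated by self-adjoint operators $W(f)$, where $f$ ranges over a real Hilbert space $\HR$. They deform the free group factors, which correspond to $q=0$.

A single variable $W(e)$ generates an abelian subalgebra $A$, called a \textit{generator subalgebra}. Ricard \cite{Ricard} proved that $A$ is maximal abelian and deduced that $\G_q(\HR)$ is a factor. Wen \cite{Wen} and, independently, Bikram and Mukherjee \cite{BM} strengthened this as follows.

\begin{thm*}
Let $-1<q<1$ and let $\HR$ be a separable real Hilbert space with $\dim\HR\geq 2$. Then every generator subalgebra of $\G_q(\HR)$ is mixing and singular.
\end{thm*}

The work lies in showing that, for polynomials $a,b$ in the variables $W(f)$, the quantity
\[
D_{a,b}(v)=E_A(avb)-E_A(a)vE_A(b)
\]
is square summable as $v$ runs through an orthonormal basis of $L^2(A)$. Wen expands $a$ and $v$ by the Wick formula and estimates the resulting terms by means of $q$-factorials. The simplest proof known to us is that of Wang \cite{Wang}, which builds on work of Skalski and Wang \cite{SW} and is written for mixed $q$-Gaussian algebras. It applies the left Wick formula to $a$ and the right Wick formula to $b$, sorts the terms according to the position of the last letter of $a$ orthogonal to $e$, and applies a commutator estimate to a segment of each surviving term.

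We show that $D_{a,b}$ is itself the compression of a commutator:
\[
D_{a,b}(v)\Omega=P[a,S]v\Omega .
\]
Here $\Omega$ is the vacuum vector, $P$ is the projection onto $L^2(A)$, and $S$ is a substitute for right multiplication by $b$ which never deletes a letter orthogonal to $e$. The summability is then immediate from the Leibniz rule. Neither Wick formula is needed, there are no cases to separate, and no $q$-factorials appear.

To our knowledge, the choice of $S$ and this identity are new. The other ingredients are not. The relation (\ref{basic}) between left and right operators is well known, and was exploited by Shlyakhtenko in \cite{Shl}. Its use to obtain geometric decay comes from \cite{SW,Wang}. The passage from square summability to singularity is standard (see \cite[Theorem 11.4.1]{SS} and \cite[Proposition 1]{Wen}), and we include a proof.

\section{Preliminaries}

Let $\HC$ be the complexification of $\HR$. A \textit{word} of length $n$ is a tensor $f_1\otimes\cdots\otimes f_n$ with letters $f_i\in\HR$. The empty word is $\Omega$, and $\HC^{\otimes 0}=\mathbb{C}\Omega$. The $q$-Fock space $\F_q(\HR)$ of \cite{BS91} is the completion of $\bigoplus_{n\geq0}\HC^{\otimes n}$ for the inner product in which words of different lengths are orthogonal and
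\[
\langle f_1\otimes\cdots\otimes f_n,\,g_1\otimes\cdots\otimes g_n\rangle_q
=\sum_{\sigma\in S_n}q^{\operatorname{inv}(\sigma)}\prod_{i=1}^n\langle f_i,g_{\sigma(i)}\rangle ,
\]
where $\operatorname{inv}(\sigma)$ counts inversions. For $f\in\HR$, the creation operators $\ell(f)\xi=f\otimes\xi$ and $r(f)\xi=\xi\otimes f$ are bounded. Their adjoints vanish on $\Omega$ and otherwise delete one letter, marked below by a hat:
\begin{align*}
\ell^*(f)(f_1\otimes\cdots\otimes f_n)&=\sum_{i=1}^n q^{i-1}\langle f,f_i\rangle\, f_1\otimes\cdots\otimes\widehat{f_i}\otimes\cdots\otimes f_n,\\
r^*(f)(f_1\otimes\cdots\otimes f_n)&=\sum_{i=1}^n q^{n-i}\langle f,f_i\rangle\, f_1\otimes\cdots\otimes\widehat{f_i}\otimes\cdots\otimes f_n.
\end{align*}

Put $W(f)=\ell(f)+\ell^*(f)$. We write $M_0$ for the unital algebra generated by these operators, and $M=\G_q(\HR)=M_0''$. The vector state $\tau$ of $\Omega$ is a faithful trace on $M$ \cite{BS94}, and we set $\|x\|_2=\|x\Omega\|$. For $\xi\in M\Omega$, the unique $x\in M$ with $x\Omega=\xi$ is denoted by $W(\xi)$.

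Fix a unit vector $e\in\HR$ and let $A=\G_q(\mathbb{R}e)=\{W(e)\}''$. The distribution of $W(e)$ has a density \cite[Theorem 1.10]{BKS}, so $A$ is diffuse. Let $P$ be the orthogonal projection onto $L^2(A)=\overline{A\Omega}$. The trace-preserving conditional expectation $E_A\colon M\to A$ satisfies $E_A(x)\Omega=Px\Omega$.

We need two direct consequences of the definitions.
\begin{itemize}
\item The vector $W(f_1)\cdots W(f_n)\Omega$ is $f_1\otimes\cdots\otimes f_n$ plus a linear combination of shorter words in the same letters. By induction on the length, $W(\xi)\in M_0$ for every word $\xi$, so $M_0$ is $\|\cdot\|_2$-dense in $M$. Likewise, $W(e^{\otimes j})$ is a polynomial of degree $j$ in $W(e)$. Hence the elements
\[
v_j=W(e^{\otimes j})/\|e^{\otimes j}\|,\qquad j\geq0,
\]
form an orthonormal basis of $L^2(A)$.

\item Let $Q$ be the self-adjoint contraction which multiplies words of length $n$ by $q^n$, with the convention $0^0=1$. Then for $f,g\in\HR$,
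\begin{equation}\label{basic}
[W(g),r(f)]=\langle g,f\rangle Q,\qquad [W(g),r^*(f)]=-\langle g,f\rangle Q.
\end{equation}
Indeed, $\ell(g)$ commutes with $r(f)$, and
$\ell^*(g)(\xi\otimes f)=(\ell^*(g)\xi)\otimes f+q^n\langle g,f\rangle\xi$
for a word $\xi$ of length $n$. This is the first relation, and the second follows by taking adjoints.
\end{itemize}

\section{Singularity of the generator subalgebra}

The subalgebra $A$ is \textit{singular} if every unitary $u\in M$ with $uAu^*=A$ belongs to $A$. It is \textit{mixing} if $\|D_{a,b}(u_n)\|_2\to0$ for all $a,b\in M$ and every weakly null sequence of unitaries $u_n\in A$, where as before $D_{a,b}(v)=E_A(avb)-E_A(a)vE_A(b)$.

Let $\RR$ be the unital algebra (not closed under adjoints) generated by the operators
\[
R(f)=r(f)+\langle e,f\rangle\, r^*(e),\qquad f\in\HR .
\]
By (\ref{basic}), they satisfy
\begin{equation}\label{WR}
[W(g),R(f)]=\bigl(\langle g,f\rangle-\langle g,e\rangle\langle e,f\rangle\bigr)\,Q .
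\end{equation}

\begin{prop}\label{prop}
For every $b\in M_0$ there is $S\in\RR$ with $S\Omega=b\Omega$. For any such $S$,
\begin{equation}\label{identity}
D_{a,b}(v)\Omega=P[a,S]v\Omega\qquad\text{for all } a\in M,\ v\in A.
\end{equation}
\end{prop}

\begin{proof}
The vector $R(f_n)\cdots R(f_1)\Omega$ is $f_1\otimes\cdots\otimes f_n$ plus a linear combination of shorter words. By induction $\RR\Omega$ contains every word, so $S$ exists.

Taking $g=e$ in (\ref{WR}) shows that $S$ commutes with $A$. Also, $S$ preserves $\ker P$, because each $R(f)^*=r^*(f)+\langle e,f\rangle r(e)$ preserves the span of the words $e^{\otimes j}$. Put $a_0=a-E_A(a)$. Then $a_0v\Omega\in\ker P$, so $PSa_0v\Omega=0$. Therefore
\[
D_{a,b}(v)\Omega=E_A(a_0vb)\Omega=Pa_0vS\Omega=Pa_0Sv\Omega=P[a_0,S]v\Omega=P[a,S]v\Omega .\qedhere
\]
\end{proof}

Since $M_0$ contains $W(\xi)$ for every word $\xi$, the next statement includes \cite[Theorem 2]{Wen}.

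\begin{thm}\label{main}
For all $a,b\in M_0$ there are constants $C,d\geq0$ such that $\|D_{a,b}(v_j)\|_2\leq C|q|^{j-d}$ for $j\geq d$. In particular,
\begin{equation}\label{sum}
\sum_{j\geq0}\|E_A(av_jb)-E_A(a)v_jE_A(b)\|_2^2<\infty .
\end{equation}
Moreover, $A$ is mixing and singular in $M$.
\end{thm}

\begin{proof}
By (\ref{identity}) and linearity, it is enough to bound $\|[a,S]v_j\Omega\|$ for
\[
a=W(g_1)\cdots W(g_s),\qquad S=R(f_1)\cdots R(f_t).
\]
By (\ref{WR}) and the Leibniz rule, $[a,S]$ is a linear combination of $st$ operators $XQZ$, where $X$ and $Z$ are products of at most $d=s+t$ of the factors $W(g_i)$, $R(f_k)$. Each factor changes the length of a word by one, so $Zv_j\Omega$ is a combination of words of length at least $j-d$. Thus
\[
\|XQZv_j\Omega\|\leq\|X\|\,\|Z\|\,|q|^{j-d}\qquad (j\geq d),
\]
which proves the estimate and (\ref{sum}).

The rest is the standard argument. Let $u_n\in A$ be unitaries tending weakly to $0$; such sequences exist because $A$ is diffuse. For $a,b\in M_0$, (\ref{identity}) and (\ref{sum}) show that $P[a,S]P$ is Hilbert--Schmidt, hence compact, and so $\|D_{a,b}(u_n)\|_2=\|P[a,S]Pu_n\Omega\|\to0$. For arbitrary $a,b\in M$ and $a',b'\in M_0$, the decomposition $D_{a,b}=D_{a-a',b}+D_{a',b-b'}+D_{a',b'}$ then gives
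\[
\limsup_n\|D_{a,b}(u_n)\|_2\leq 2\|a-a'\|_2\,\|b\|+2\|a'\|\,\|b-b'\|_2 .
\]
Choosing first $a'$ and then $b'$ makes the right side arbitrarily small. Hence $A$ is mixing.

Finally, let $u\in M$ be a unitary with $uAu^*=A$. Then
\[
1=\|E_A(uu_nu^*)\|_2\leq\|D_{u,u^*}(u_n)\|_2+\|E_A(u)\|_2 .
\]
Letting $n\to\infty$ yields $\|Pu\Omega\|\geq1=\|u\Omega\|$, so $u=E_A(u)\in A$.
\end{proof}

\begin{rem}
Right multiplication by $W(f)$ is the operator $r(f)+r^*(f)$. It commutes with all of $M$, but for $0\neq f\perp e$ it does not preserve $\ker P$. Dropping $r^*(f)$ for these $f$ restores the invariance, at the cost of the commutator (\ref{WR}). This loses nothing in the rate of decay: for a unit vector $f\perp e$ and $a=b=W(f)$, we may take $S=r(f)$, and (\ref{identity}) gives $D_{a,b}(v_j)=q^jv_j$.
\end{rem}

As in \cite{Wen}, the results of Ricard \cite{Ricard} follow.

\begin{cor}
The subalgebra $A$ is maximal abelian, and $M$ is a II$_1$ factor.
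\end{cor}

\begin{proof}
Every unitary of $A'\cap M$ normalizes $A$, so $A'\cap M=A$. Applying this to $e$ and to a unit vector $f\perp e$, we see that a central element $z$ has $z\Omega\in\F_q(\mathbb{R}e)\cap\F_q(\mathbb{R}f)=\mathbb{C}\Omega$. So $M$ is an infinite-dimensional finite factor.
\end{proof}

\end{document}
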